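\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem*{CorollaryP}{Corollary to Propositions 3.1 and 3.2}
\newtheorem{Criterion}{Criterion}

\begin{document}

\begin{center}
{\large\bf A short proof that $a^x+b^y=c^z$ has at most two solutions\\ when $\gcd(a,b)>1$}

\bigskip

Keywords: purely exponential Diophantine equation, number of solutions

2020 Subject Class: 11D61

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $a$, $b$, $c$ be integers exceeding one, not all powers of 2. Scott and Styer proved that if $\gcd(a,b)>1$, then $a^x+b^y=c^z$ has at most two solutions in positive integers, solutions with the same pair of summands being counted once. By a theorem of Miyazaki and Pink, the same bound holds for $\gcd(a,b)=1$ unless $(\{a,b\},c)=(\{3,5\},2)$. We give a short, self-contained proof of the theorem of Scott and Styer. Its only tools are the inequality $(P+Q)^t>P^t+Q^t$ for $t>1$ and the formula for the exact power of a prime dividing $U^n-V^n$. We also recover their list of the cases with more than two solutions when the order of the summands is taken into account.
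\end{abstract}

\section{Introduction}

Fix integers $a,b,c>1$. We ask how many solutions in positive integers $(x,y,z)$ the equation
$$ a^x+b^y=c^z \eqno{(1.1)} $$
can have. When $a$ and $b$ are powers of the same integer, one solution may arise from another by exchanging the summands. Following \cite{SS}, we let $N(a,b,c)$ count the solutions under this convention:

\begin{Criterion}
Solutions giving the same set $\{a^x,b^y\}$ are counted once.
\end{Criterion}

For coprime $a$ and $b$, the finiteness of $N(a,b,c)$ goes back to Mahler \cite{M}. The sharp bound was reached in three steps.

(1) (Scott and Styer \cite{SS1}) $N(a,b,c)\le2$ for odd $c$.

(2) (Hu and Le \cite{HL}) $N(a,b,c)\le 2$ for $\max\{a,b,c\}>10^{62}$.

(3) (Miyazaki and Pink \cite[Theorem 1]{MP}) For all pairwise coprime $a,b,c>1$, at most two triples $(x,y,z)$ satisfy (1.1), unless $(a,b,c)$ is $(3,5,2)$ or $(5,3,2)$, when exactly three do.

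\smallskip

For $\gcd(a,b)>1$, Bennett \cite{Be} treated the case in which $x$ or $y$ is fixed, and Scott and Styer \cite{SS} treated the general case. Combining their work with (3), they obtained the following theorem.

\begin{Theorem}
Let $a,b,c>1$ be integers which are not all powers of $2$, and suppose $(\{a,b\},c)\ne(\{3,5\},2)$. Then $N(a,b,c)\le2$.
\end{Theorem}

We give a simpler proof. As in \cite{SS}, the coprime case is quoted from (3), and we claim nothing new about it. The case $\gcd(a,b)>1$, which is the subject of \cite{SS}, is proved here in full without quoting any result.

The only earlier proof of this case known to us is the one in \cite{SS}. It runs through eight lemmas and seven propositions, classifies each solution with respect to every prime dividing $\gcd(a,b)$, and at one point invokes Fermat's Last Theorem. It also describes four infinite families of cases with two solutions. That description is not needed for Theorem 1.1, and we do not reproduce it.

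Our argument is as follows. A single prime dividing $\gcd(a,b)$ shows that, among any three solutions, two share one of the ratios $x/y$, $y/z$, $x/z$. Eliminating the common factor between two such solutions gives one identity, (3.1) or (3.3), in which an exponent is positive for reasons of size. This controls all primes at once, and replaces the separate analyses in Propositions 3.1, 3.3, 3.4 and 4.1 of \cite{SS}. When the shared ratio is $y/z$, it shows in general that the smaller solution has $a^x<b^y$. A third solution then forces the opposite inequality by symmetry, except in one case, which is settled by Lemma 3.

Several ideas come from \cite{SS}. Our Lemma 1 is Lemma 1 and Proposition 3.2 of that paper, with a shorter proof. The reduction to the numbers $R^n\pm S^n$ is taken from there, as is the use of valuations to obtain $R-S\le2$, which appears there in the proof of Proposition 4.1. Lemma 3 replaces the treatment there of the equations (3.11) and (3.14). Our Lemma 2 is classical, and its use in Proposition 3.1 follows the usual proofs of Zsigmondy's theorem \cite{Z}.

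\section{Lemmas}

We write $\nu_q(n)$ for the exponent of the prime $q$ in $n$. For positive real numbers $P$ and $Q$ we have
$$ (P+Q)^t>P^t+Q^t \qquad (t>1). \eqno{(2.1)} $$

\begin{Lemma}
Let $p$ be a prime dividing $a$, $b$ and $c$, and put $\alpha=\nu_p(a)$, $\beta=\nu_p(b)$, $\gamma=\nu_p(c)$. Then either every solution to (1.1) satisfies
$$ \alpha x=\beta y<\gamma z, \eqno{(2.2)} $$
or every solution satisfies
$$ \min(\alpha x,\beta y)=\gamma z. \eqno{(2.3)} $$
\end{Lemma}

\begin{proof}
Comparing powers of $p$ shows that each solution satisfies (2.2) or (2.3). Let $M=\max(a^{1/\alpha},b^{1/\beta})\ge2$. From (2.2) we get $c^z\le 2M^{\alpha x}\le M^{\gamma z}$, so $c\le M^\gamma$. From (2.3) we get $c^z>\max(a^x,b^y)\ge M^{\gamma z}$, so $c>M^\gamma$. Hence the two cannot both occur.
\end{proof}

\begin{Lemma}
Let $U\ne V$ be integers not divisible by the prime $q$. Suppose $q\mid U-V$, and suppose $4\mid U-V$ if $q=2$. Then for all $n\ge1$,
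$$ \nu_q(U^n-V^n)=\nu_q(U-V)+\nu_q(n). $$
\end{Lemma}

\begin{proof}
By induction we may take $n$ prime. With $d=U-V$,
$$ \frac{U^n-V^n}{d}=nV^{n-1}+\binom n2V^{n-2}d+\dots+d^{n-1}. $$
The terms after the first are divisible by $q$, and by $q^2$ if $n=q$. So the sum has the same valuation as $n$.
\end{proof}

\begin{Lemma}
Let $S=2^h-1$ and $R=2^h+1$, where $h\ge2$. Let $v$ and $w$ be positive rational numbers for which $S^v$ and $R^w$ are integers. If $R^w=1+2^tS^v$ for an integer $t\ge1$, then $v\le w$.
\end{Lemma}

\begin{proof}
Suppose $v>w$. Since $R^w>2S^w$ and $R<2S$, we have $v>w>1$. So $S\mid S^v$, and $R^w\equiv1\bmod S$.

Write $R^w=R^jT$ with $j=\lfloor w\rfloor$. The rational number $T=R^{w-j}$ is an odd integer less than $R$, so $T\le S$. Choose $i$ with $0\le i<h$ and $h\mid i+j$. Since $R\equiv2$ and $2^h\equiv1$ modulo $S$,
$$ 2^i\equiv 2^iR^w\equiv2^{i+j}T\equiv T \bmod S. $$
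Both $2^i$ and $T$ lie in $[1,S]$, so they are equal. As $T$ is odd, $T=1$ and $i=0$. Thus $w=hl$ for a positive integer $l$.

Every prime dividing $S$ is odd and divides $R^h-1$. Since $S^v\mid R^{hl}-1$, Lemma 2 gives $S^v\mid l(R^h-1)$. Also $2^h=R-1$ divides $R^h-1$ and is prime to $S$. Hence
$$ S^v\le l\,\frac{R^h-1}{2^h}<lS^h\le S^{hl}=S^w, $$
a contradiction.
\end{proof}

\section{Preliminary Propositions}

In this section $(x_1,y_1,z_1)$ and $(x_2,y_2,z_2)$ are solutions to (1.1), and Criterion 1 is not used.

\begin{Proposition}
Suppose $a$, $b$, $c$ are not all powers of $2$. If $x_1/y_1=x_2/y_2$ and $x_1<x_2$, then $x_2=3x_1$, and one of $a^{x_1}$, $b^{y_1}$ is twice the other.
\end{Proposition}

\begin{proof}
Write $x_2/x_1=y_2/y_1=m/n$ in lowest terms, so that $m>n$ and $n$ divides $x_1$ and $y_1$. Put $a^{x_1/n}=ER$ and $b^{y_1/n}=ES$ with $\gcd(R,S)=1$. Then $c^{z_1}=E^n(R^n+S^n)$ and $c^{z_2}=E^m(R^m+S^m)$. Eliminating $E$ gives
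$$ (R^n+S^n)^m=(R^m+S^m)^n\,c^e, \qquad e=mz_1-nz_2, \eqno{(3.1)} $$
and $e>0$ by (2.1) with $t=m/n$. If $R=S=1$, then (3.1) makes $c$ a power of 2, and hence also $a$ and $b$, since $a^{x_1}=b^{y_1}=c^{z_1}/2$. So by symmetry we may assume $R>S$.

Let $q$ be a prime dividing $R^m+S^m$. Then $q\nmid RS$, and $q\mid R^n+S^n$ by (3.1). If $q$ is odd, then $\rho\equiv R/S$ satisfies $\rho^m\equiv\rho^n\equiv-1\bmod q$, so $(-1)^n\equiv\rho^{mn}\equiv(-1)^m$. Being coprime, $m$ and $n$ are therefore both odd. Now $(-\rho)^m\equiv(-\rho)^n\equiv1$ gives $q\mid R+S$, and Lemma 2, applied to $R$ and $-S$, gives $\nu_q(R^m+S^m)=\nu_q(m(R+S))$. If $q=2$, then $\nu_2(R^m+S^m)$ is $\nu_2(R+S)$ for odd $m$ and $1$ for even $m$. It follows that
$$ R^m+S^m\mid m(R+S). $$
By the binomial theorem,
$$ m(R+S)\ge R^m+S^m\ge2+m(R+S-2)+\binom m2(R-1)^2, $$
so $m(R-1)^2\le4$. Thus $R=2$, $S=1$, $m\le4$, and $2^m+1\mid3m$ leaves only $m=3$. Taking $q=3$ above shows that $n$ is odd, so $n=1$.
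\end{proof}

\begin{Proposition}
Suppose $y_1/z_1=y_2/z_2$ and $z_1<z_2$. Write
$$ a^{x_1}=D\delta,\qquad b^{y_1}=DS,\qquad c^{z_1}=DR, $$
where $\delta$, $S$ and $R=S+\delta$ are pairwise coprime. Then:

(i) $k=z_2/z_1$ is an integer, $e=x_2-kx_1$ is positive, and
$$ R^k-S^k=\delta^ka^e. \eqno{(3.2)} $$
In particular $x_1/z_1<x_2/z_2$.

(ii) $\delta\le2$.

(iii) $a^{x_1}<b^{y_1}$, unless $\delta=S=1$ or $(\delta,S,k,a^e)=(2,1,2,2)$. In both exceptional cases $a$ and $b$ are powers of the same integer.
\end{Proposition}

\begin{proof}
(i) Write $z_2/z_1=y_2/y_1=m/n$ in lowest terms, and put $c^{z_1/n}=EU$ and $b^{y_1/n}=EV$ with $\gcd(U,V)=1$. Then $a^{x_1}=E^n(U^n-V^n)$ and $a^{x_2}=E^m(U^m-V^m)$. Eliminating $E$ gives
$$ (U^m-V^m)^n=(U^n-V^n)^m\,a^e,\qquad e=nx_2-mx_1. \eqno{(3.3)} $$
By (2.1), $U^m>(U^n-V^n)^{m/n}+V^m$, so $e>0$. Since $m>n$, (3.3) now shows that $U^n-V^n$ divides $U^m-V^m$. Modulo $U^n-V^n$, the $m$th and $n$th powers of the unit $U/V$ are both 1, so $U^n-V^n\mid U-V$. This forces $n=1$. Hence $(E,U,V,m)=(D,R,S,k)$, and (3.3) is (3.2).

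(ii) If $\delta>2$, then $\delta$ is divisible by an odd prime $q$ or by 4; in the latter case take $q=2$. Since $q\mid a$, Lemma 2 and (3.2) give
$$ \nu_q(\delta)+\nu_q(k)\ge k\,\nu_q(\delta)+1. $$
So $\nu_q(k)\ge k$, which is absurd.

(iii) If $\delta\ge S$, then $(\delta,S)$ is $(1,1)$ or $(2,1)$, by (ii). In the first case $a^{x_1}=b^{y_1}$. In the second case $a$ is even, and (3.2) reads $3^k-1=2^ka^e$. So $k$ is even, and Lemma 2, applied to 9 and 1, gives $2+\nu_2(k)=\nu_2(3^k-1)\ge k+1$. Hence $k=2$ and $a^e=2$. Since $b^{y_1}=D$ divides $a^{x_1}$, the base $b$ is also a power of 2.
\end{proof}

\begin{CorollaryP}
If $a$, $b$, $c$ are not all powers of $2$, then no three solutions to (1.1) have the same value of $x/y$, and no three have the same value of $y/z$.
\end{CorollaryP}

\begin{proof}
Three solutions with the same $x/y$ can be numbered so that $x_1<x_2<x_3$, whereas Proposition 3.1 gives $x_2=3x_1=x_3$. Three solutions with the same $y/z$ can be numbered so that $z_1<z_2<z_3$. Apply Proposition 3.2 to the first two. The second solution, with its common factor $D^k$ removed, has first term $R^k-S^k\ge R^2-S^2\ge3$. This contradicts Proposition 3.2(ii) applied to the last two.
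\end{proof}

\section{Proof of Theorem 1.1 and a further result}

\begin{proof}[Proof of Theorem 1.1]
Suppose $N(a,b,c)\ge3$. If $\gcd(a,b)=1$, then $a$, $b$, $c$ are pairwise coprime, and we contradict (3) of the Introduction. So let $p$ be a prime dividing $a$ and $b$, and hence $c$. By Lemma 1 and the Corollary, every solution satisfies (2.3).

First suppose $a$ and $b$ are powers of an integer $g$. Then $N(g,g,c)\ge N(a,b,c)$, so we may assume $a=b$. By Criterion 1 there are three solutions with $x\ge y$. By (2.3) all three have $y/z=\gamma/\beta$, contrary to the Corollary.

Now suppose $a$ and $b$ are not powers of the same integer, and take three solutions. Each has $\alpha x=\gamma z$ or $\beta y=\gamma z$. Exchanging $a$ and $b$ if necessary, we may assume that two of them have $\beta y=\gamma z$. By the Corollary the third does not. So we can number them to have
$$ \frac{y_1}{z_1}=\frac{y_2}{z_2}<\frac{y_3}{z_3},\qquad z_1<z_2. \eqno{(4.1)} $$
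Apply Proposition 3.2 to the first two solutions, keeping its notation. We have $p\mid D$ and
$$ a^{x_1}<b^{y_1}. \eqno{(4.2)} $$
Put $v=y_3/y_1$ and $w=z_3/z_1$, so that $v>w$ by (4.1).

Let $q$ be any prime dividing $D$. Then $q\mid a$, so $q\mid R^k-S^k$ by (3.2), and therefore $q\nmid RS$. Thus $\nu_q(b^{y_3})=v\,\nu_q(D)$ exceeds $\nu_q(c^{z_3})=w\,\nu_q(D)$, and so
$$ \nu_q(a^{x_3})=w\,\nu_q(D). \eqno{(4.3)} $$

\smallskip
{\it Case 1: some prime $q$ divides $D$ but not $\delta$.} Then $\nu_q(a^{x_1})=\nu_q(D)$, so (4.3) gives $x_3/x_1=w$. Thus the first and third solutions have the same $x/z$, and hence different $z$. Apply Proposition 3.2 to them with $a$ and $b$ exchanged. By (i), the solution with the larger $z$ has the larger $y/z$, so $z_1<z_3$ by (4.1). Then (iii) gives $b^{y_1}<a^{x_1}$, contradicting (4.2).

\smallskip
{\it Case 2: every prime dividing $D$ divides $\delta$.} Since $D>1$ and $\delta\le2$, we have $\delta=2$, and $D$ is a power of 2. Hence $a$ is a power of 2, and by (3.2) so is $R^k-S^k$. The numbers $R$ and $S$ are odd, and $S\ge3$ by (4.2). If $k$ were odd, $(R^k-S^k)/(R-S)$ would be odd and greater than one. So $k$ is even, and $R+S=2(S+1)$ divides $R^k-S^k$. Therefore $S=2^h-1$ and $R=2^h+1$ for some $h\ge2$.

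By (4.3), $a^{x_3}=D^w$. Dividing the third solution by $D^w$ gives
$$ 1+D^{v-w}S^v=R^w. $$
Here $S^v$ and $R^w$ are the odd parts of $b^{y_3}$ and $c^{z_3}$, and $D^{v-w}=2^t$ for an integer $t\ge1$. Since $v>w$, this contradicts Lemma 3.
\end{proof}

The same propositions show what happens without Criterion 1. The following is Theorem 4.7 of \cite{SS} for $\gcd(a,b)>1$. We omit the case $(a,b,c)=(2^r,2^s,2^t)$, in which (1.1) is equivalent to $rx=sy=tz-1$.

\begin{Theorem}
Let $\gcd(a,b)>1$, with $a$, $b$, $c$ not all powers of $2$. Up to exchanging $a$ and $b$, more than two triples $(x,y,z)$ satisfy (1.1) in exactly the following cases, where $t\ge1$. In each case all the solutions are listed.

1.) $(a,b,c)=(2,2,3\cdot2^t)$, with solutions $(t+1,t,1)$, $(t,t+1,1)$, $(2t+3,2t,2)$, $(2t,2t+3,2)$.

2.) $(a,b,c)=(2,8,3\cdot8^t)$, with solutions $(3t+1,t,1)$, $(6t+3,2t,2)$, $(6t,2t+1,2)$.

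3.) $(a,b,c)=(g,g,2g^t)$, where $g=2^k-1$ and $k\ge2$, with solutions $(t,t,1)$, $(kt+1,kt,k)$, $(kt,kt+1,k)$.
\end{Theorem}

\begin{proof}
The listed triples are solutions. Conversely, suppose at least three triples satisfy (1.1). By Theorem 1.1, two of them give the same set $\{a^x,b^y\}$, so $a=g^i$ and $b=g^j$ for some integer $g$. Each such set comes from at most two triples. So, by Theorem 1.1 again, $g^X+g^Y=c^z$ has exactly two solutions with $X\ge Y$.

These cannot both have $X=Y$, by Proposition 3.1. By Lemma 1 they therefore satisfy (2.3), and so have the same $Y/z$. Apply Proposition 3.2 to $(g,g,c)$, and write $D=g^s$. Since $X\ge Y$, one of the two exceptions in (iii) occurs.

If $\delta=S=1$, then $g^e=2^k-1$ and $c^{z_1}=2g^s$, so $g$ is odd and $z_1=1$. Here $e$ is odd, by consideration modulo 4, so $(g^e+1)/(g+1)$ is an odd divisor of $2^k$, and $e=1$. The two solutions are $(s,s,1)$ and $(ks+1,ks,k)$.

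Otherwise $g=2$ and $c^{z_1}=3\cdot2^s$, so $z_1=1$. The two solutions are $(s+1,s,1)$ and $(2s+3,2s,2)$.

To give three triples for $(g^i,g^j,c)$, a solution with $X\ne Y$ must be used in both orders. Then $i$ and $j$ both divide $X$ and $Y$, and hence divide $X-Y\in\{1,3\}$. If $i=j=1$, we have 1.) or 3.). Otherwise $g=2$, $3\mid s$, and $i,j\in\{1,3\}$. The choice $i=j=3$ loses the solution $(s+1,s,1)$ and leaves only two triples. So $\{i,j\}=\{1,3\}$, which is 2.).
\end{proof}

\end{document}
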